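\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\DeclareMathOperator{\dist}{dist}
\newcommand{\NSE}{\mathcal{NSE}}
\newcommand{\cL}{\mathcal L}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regular domains for not strongly elliptic equations]{On regular domains
in the Dirichlet problem for not strongly elliptic second-order equations in
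the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be a homogeneous second-order elliptic operator in the plane with
constant complex coefficients which is not strongly elliptic. We characterize
the bounded simply connected domains in which the Dirichlet problem for
$\cL f=0$ is solvable for all continuous data. The answer does not depend on
$\cL$. A Jordan domain with rectifiable boundary has this property if and only
if its Riemann mapping $\vp$ satisfies $\int_0^1|\vp''(r\zeta)|\,dr=\infty$
for almost every $\zeta$ on the unit circle. Such domains exist in the class
$C^{1,\omega}$ if and only if
$\int_0\omega(t)\,t^{-1}(\log\frac1t)^{-1/2}\,dt=\infty$. In particular they
exist in the class $C^1$. This gives the sharp form of the theorem of Bagapsh,
Fedorovskiy and Mazalov on domains of class $C^{1,\alpha}$.
\end{abstract}

\maketitle

\section{Introduction and description of main results}\label{s:intro}

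Consider the operator
$$
\cL=c_{11}\partial_x^2+2c_{12}\partial_x\partial_y+c_{22}\partial_y^2,
\qquad c_{11},c_{12},c_{22}\in\CC,
$$
in the plane of the variable $z=x+iy$. We assume that it is elliptic, so that
the equation $c_{11}\lambda^2+2c_{12}\lambda+c_{22}=0$ has two non-real roots,
which may coincide. If they lie on opposite sides of the real axis, $\cL$ is
called \emph{strongly elliptic}. Otherwise we write $\cL\in\NSE$. The model
operators of these two kinds are the Laplacian and the Bitsadze operator
$\db^2$. Solutions of $\cL f=0$ are called \emph{$\cL$-analytic} functions.

\begin{definition}
A bounded domain $G\subset\CC$ is $\cL$-regular if each function in
$C(\partial G)$ has an extension which is continuous on $\ov G$ and
$\cL$-analytic in $G$.
\end{definition}

The following is Problem~1 of \cite{BFM21}.

\begin{problem}\label{prob}
Describe the $\cL$-regular domains.
\end{problem}

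Lebesgue's theorem states that all bounded simply connected domains are regular
for the Laplacian. Verchota and Vogel \cite[Theorem~7.4]{VV} proved that
Lipschitz domains with piecewise $C^1$ boundary are regular for every strongly
elliptic operator. For $\cL\in\NSE$ smoothness works against regularity. An
analytic arc in the boundary of a Jordan domain is already an obstruction; see
\cite{CPF} for $\db^2$ and \cite{Z06} for the general case. The strongest
earlier results known to us are the next two. Here and below $\vp$ is a
conformal mapping of the unit disk $\DD$ onto $G$.

\begin{atheorem}[Mazalov \cite{M09}]\label{t:A}
A Jordan domain with rectifiable boundary and with $\vp''\in L^1(\DD)$ is not
$\db^2$-regular. On the other hand, some Jordan domain with Lipschitz boundary
is $\db^2$-regular.
\end{atheorem}

\begin{atheorem}[Bagapsh, Fedorovskiy and Mazalov \cite{BFM21}; see also
\cite{BMF22,BFM24}]\label{t:B}
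If $\cL\in\NSE$ and $0<\alpha<1$, then no Jordan domain of class
$C^{1,\alpha}$ is $\cL$-regular.
\end{atheorem}

The paper \cite{BFM21} leaves open whether Theorem~\ref{t:B} is sharp, and
whether an operator $\cL\in\NSE$ with distinct roots has any regular Jordan
domain.

We solve Problem~\ref{prob} for all $\cL\in\NSE$ and all bounded simply
connected domains. Theorem~\ref{t:main} states that \emph{$G$ is $\cL$-regular
if and only if it has no asymptotic Schwarz function}. Roughly speaking, such a
function is an almost holomorphic extension of $\ov z$ from a boundary set of
positive harmonic measure. The condition does not involve $\cL$. For Jordan
domains with rectifiable boundary it takes an explicit form
(Theorem~\ref{t:var}): \emph{$G$ is $\cL$-regular if and only if}
\begin{equation}\label{e:var}
\int_0^1|\vp''(r\zeta)|\,dr=\infty\quad\text{for almost every }\zeta\in\TT.
\end{equation}
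From this we obtain the exact smoothness threshold in Theorem~\ref{t:B}
(Theorem~\ref{t:omega}): \emph{an $\cL$-regular Jordan domain of class
$C^{1,\omega}$ exists if and only if}
\begin{equation}\label{e:omega}
\int_0^{1/2}\frac{\omega(t)\,dt}{t\sqrt{\log(1/t)}}=\infty.
\end{equation}
So the threshold is not the Dini condition. Finally, Theorem~\ref{t:ex} shows
that \eqref{e:var} is not a criterion for arbitrary Jordan domains. Multiply
connected domains and strongly elliptic operators are not studied here.

Section~\ref{s:aux} contains the preliminaries and the precise statements.
Theorems \ref{t:main}--\ref{t:ex} are proved, in this order, in
Sections~\ref{s:main}--\ref{s:ex}.

We write $\TT=\partial\DD$, $D(a,r)$ for an open disk, $m_2$ for area, $|E|$
for the length of $E\subset\TT$, and $d(z)=\dist(z,\partial G)$. Measures are
finite complex Borel measures. The letter $C$ denotes positive constants which
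may change from line to line, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

\section{Background and auxiliary results}\label{s:aux}

\subsection*{The operators $\cL_\tau$}
For $\tau\in\DD$ put
$$
\partial_\tau=\db+\tau\partial,\qquad \cL_\tau=\db\partial_\tau,\qquad
Tz=T_\tau z=z-\tau\ov z.
$$
The mapping $T$ preserves orientation, and $\partial_\tau Tz=0$. Holomorphic
functions of $z$ and of $Tz$ are therefore $\cL_\tau$-analytic. Put
$$
\Phi(z)=\frac{\ov z}{\pi z}\quad(\tau=0),\qquad
\Phi(z)=-\frac1{\pi\tau}\log\Big(1-\tau\frac{\ov z}{z}\Big)\quad(\tau\ne0),
$$
with the principal branch of the logarithm. Then $\partial_\tau\Phi=1/(\pi z)$,
so $\Phi$ is a fundamental solution of $\cL_\tau$. It will be important that
$\Phi$ is \emph{bounded}.

\subsection*{Conformal mappings and Privalov sets}
Let $\Delta(w,R)\subset\DD$ be the open hyperbolic disk with center $w$ and
radius $R$. The following facts can be found in \cite{P}. By Koebe's theorems,
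$$
d(\vp(w))\le(1-|w|^2)|\vp'(w)|\le4d(\vp(w)),\qquad
(1-|w|)|\vp''(w)|\le6|\vp'(w)|.
$$
Thus $1-|w|$, $|\vp'|$ and $d\circ\vp$ vary at most by a factor $C(R)$ on a
hyperbolic disk of radius $R$. The function $\vp'$ is normal, so its radial
limits are angular limits (Lehto--Virtanen). By Privalov's uniqueness theorem
they vanish only on a null set. Consequently,
\begin{equation}\label{e:LV}
\int_0^1|\vp''(r\zeta)|\,dr<\infty\ \Longrightarrow\
\vp'\text{ has a finite nonzero angular limit at }\zeta
\end{equation}
for almost every $\zeta\in\TT$. For a closed set $E\subset\TT$ put
$$
\Omega(E,k,h)=\{w\in\DD\colon\dist(w,E)<k(1-|w|),\ 1-|w|<h\}.
$$
A \emph{Privalov set} with base $E$ is a set $\Omega=\Omega(E,2,h)$ with
$|E|>0$ and $0<h<1/8$. Its enlargement is $\Omega^*=\Omega(E,4,2h)$. A set
$V\subset\DD$ is an \emph{angular neighborhood} of $\zeta\in\TT$ if for every
$k$ it contains $\Omega(\{\zeta\},k,h)$ with some $h>0$.

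We call a measurable function $N$ on $\DD$ \emph{tame} if
$$
|N(w)|\le(1-|w|)^{-2}\lambda(\Delta(w,R)),\qquad w\in\DD,
$$
for some $R$ and some finite positive measure $\lambda$ on $\DD$. A tame
function is integrable, by Fubini's theorem. If $N$ is tame, then so is
$N^R(w)=\sup_{\Delta(w,R)}|N|$ for every $R$.

\begin{lemma}\label{l:priv}
\textup{(a)} A Privalov set is an angular neighborhood of each density point of
its base.

\textup{(b)} Let $V$ be an angular neighborhood of each point of a set $E_0$
with $|E_0|>0$, and let $R>0$. Then there is a Privalov set $\Omega$ with base
in $E_0$ such that $\Delta(w,R)\subset V$ for all $w\in\Omega^*$.

\textup{(c)} For a Privalov set $\Omega$ the function
$1_{\Omega^*\setminus\Omega}(w)/(1-|w|)$ is tame. There is a cutoff function
$\chi_\Omega\in C^\infty(\DD)$, equal to $1$ on $\Omega$, whose support in
$\DD$ lies in $\Omega^*$, and such that
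$|\nabla^j\chi_\Omega|\le C_j(1-|w|)^{-j}$ for $j\ge0$.
\end{lemma}

\begin{proof}
(a) If $w$ tends nontangentially to a density point of $E$, then
$\dist(w/|w|,E)=o(1-|w|)$.

(b) The set $V'=\{w\colon\Delta(w,R)\subset V\}$ is again an angular
neighborhood of each point of $E_0$. The closed sets
$\{\zeta\colon\Omega(\{\zeta\},4,2/n)\subset V'\}$, $n>8$, cover $E_0$. One of
them contains a closed subset of $E_0$ of positive length.

(c) A small hyperbolic neighborhood of $\Omega^*\setminus\Omega$ lies in
$Z=\Omega(E,5,1)\setminus\Omega(E,3/2,h/2)$. If $w\in Z$ and
$\delta=\dist(w/|w|,E)$, then either $\delta/6\le1-|w|\le2\delta$ or
$1-|w|\ge h/2$. Hence the measure $1_Z\,dm_2/(1-|w|)$ is finite, and a multiple
of it serves as $\lambda$. The hyperbolic distance from $\Omega$ to
$\DD\setminus\Omega^*$ is positive, so $\chi_\Omega$ is obtained by
mollification in the hyperbolic metric.
\end{proof}

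\subsection*{Angular limits}
For $a\in\DD$ and $w\in\ov\DD$ put
$$
q_a(w)=\frac{1-|a|^2}{1-\ov aw},\qquad p_a(w)=\frac{1-|a|^2}{|1-\ov aw|^2}.
$$
Then $q_a(a)=1$, $|q_a|^2=(1-|a|^2)p_a$ and $|q_a'|\le p_a$. On a hyperbolic
disk of radius $R$ the function $p_a$ varies at most by a factor $C(R)$.

\begin{lemma}\label{l:fatou}
\textup{(a)} Let $\lambda$ be a positive measure on $\ov\DD$. Then
$\mathcal P\lambda(a)=\int p_a\,d\lambda$ has finite angular limits a.e. They
are zero a.e. if $\lambda(\TT)=0$. In particular, if $N$ is tame, then
$(1-|w|)N(w)$ has angular limit zero a.e.

\textup{(b)} Let $\eta$ be a measure on $\ov\DD$ orthogonal to the polynomials
in $w$, and let $\eta|_\DD=N\,m_2$ with $N$ smooth and tame. Then the Cauchy
transform
$$
W(a)=\frac1\pi\int\frac{d\eta(w)}{a-w},\qquad a\in\DD,
$$
has finite angular limits $W(\zeta)$ a.e., and
$\eta|_\TT=\frac i2W(\zeta)\,d\zeta$.
\end{lemma}

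\begin{proof}
(a) For $\lambda|_\TT$ this is Fatou's theorem. The part of $\lambda$ on a
compact subset of $\DD$ contributes $O(1-|a|)$. The rest of $\lambda|_\DD$ can
be given arbitrarily small mass. Since $p_a(w)\le4p_a(w/|w|)$, its contribution
is dominated by the Poisson integral of its radial projection to $\TT$. The
weak type estimate for the nontangential maximal function now gives the limit
zero. For tame $N$ we have $(1-|w|)|N(w)|\le C\mathcal P\lambda(w)$.

(b) The balayage of $\eta|_\DD$ to $\TT$ is absolutely continuous. By the
F.~and M.~Riesz theorem it follows that $\eta|_\TT=g\,|d\zeta|$ with
$g\in L^1$. By orthogonality,
$$
W(a)=\frac1\pi\int\frac{q_a(w)}{a-w}\,d\eta(w).
$$
On $\TT$ this kernel equals $-\ov w\,p_a(w)$, so the integral over $\TT$
contributes the angular limit $-2\ov\zeta g(\zeta)$ a.e. Outside $\Delta(a,1)$
the kernel is $O(p_a)$. The integral over $\DD$ is therefore at most
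$C\mathcal P(|N|m_2)(a)+C(1-|a|)N^1(a)$, and (a) applies.
\end{proof}

\subsection*{Main results and scheme of the proofs}

\begin{definition}\label{d:S}
Let $G=\vp(\DD)$ be a bounded simply connected domain. An asymptotic Schwarz
function of $G$ is a function $S\in C^1(\vp(\Omega))$, where $\Omega$ is some
Privalov set, such that
\begin{equation}\label{e:S}
|S(z)-\ov z|\le Cd(z)\quad\text{on }\vp(\Omega),\qquad
\int_\Omega\frac{|(\db S)(\vp(w))|}{1-|w|}\,dm_2(w)<\infty.
\end{equation}
\end{definition}

The usual Schwarz function of an analytic boundary arc is an example.

\begin{theorem}\label{t:main}
Let $\cL\in\NSE$. A bounded simply connected domain is $\cL$-regular if and
only if it has no asymptotic Schwarz function. In particular, all operators in
$\NSE$ have the same regular simply connected domains.
\end{theorem}

\begin{theorem}\label{t:var}
Let $\cL\in\NSE$, and let $G$ be a bounded simply connected domain.

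\textup{1.} If $G$ is $\cL$-regular, then \eqref{e:var} holds.

\textup{2.} Suppose that $\vp'$ has finite angular limits a.e., as is the case
when $\partial G$ is a rectifiable Jordan curve. Then \eqref{e:var} implies
that $G$ is $\cL$-regular.
\end{theorem}

By part~1, $G$ is not regular if $\vp''$ is area integrable near a single point
of $\TT$. This extends the first assertion of Theorem~\ref{t:A} to all
$\cL\in\NSE$. Also, no bounded convex domain is regular, since then
$1+w\vp''/\vp'$ has positive real part and hence finite radial limits a.e.

A \emph{modulus of continuity} will mean a continuous, concave, nondecreasing
function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. A Jordan
domain is of class $C^{1,\omega}$ if its boundary has a parametrization by
$\TT$ whose derivative does not vanish and has modulus of continuity
$O(\omega)$.

\begin{theorem}\label{t:omega}
Let $\omega$ be a modulus of continuity. If \eqref{e:omega} fails, then no
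Jordan domain of class $C^{1,\omega}$ is $\cL$-regular for any $\cL\in\NSE$. If
\eqref{e:omega} holds, then some Jordan domain of class $C^{1,\omega}$ is
$\cL$-regular for all $\cL\in\NSE$.
\end{theorem}

For example, if $\omega(t)=(\log\frac1t)^{-\beta}$ near zero, $\beta>0$, then
regular domains exist exactly when $\beta\le1/2$. By the theorem of Verchota
and Vogel these domains are regular for \emph{every} elliptic $\cL$.

\begin{theorem}\label{t:ex}
There is a Jordan domain which satisfies \eqref{e:var} and is not $\cL$-regular
for any $\cL\in\NSE$.
\end{theorem}

The proof of Theorem~\ref{t:main} rests on duality. As in Bishop's form
\cite{B} of the Rudin--Carleson theorem, $G$ is regular if the measures
orthogonal to the solutions have no mass on the boundary. (The Rudin--Carleson
theorem was applied to $\db^2$ in \cite{M09}.) We build $S$ from the potential
of a measure which does have such mass. For $\tau\ne0$ we transfer the measure
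to the disk both from $G$ and from $TG$, as is done in \cite{Z02} and
\cite[Section~5]{BFM21}. Conversely, from $S$ we build orthogonal measures
whose mass lies mostly on the boundary. This uses the mapping $z-\tau S(z)$,
which appears for analytic arcs in \cite[Corollary~1]{BFM21}.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

It suffices to treat $\cL=\cL_\tau$, $\tau\in\DD$. Indeed, after complex
conjugation of the solutions if necessary, any $\cL\in\NSE$ is a multiple of
$\partial_{\tau_1}\partial_{\tau_2}$ with $\tau_1,\tau_2\in\DD$. The change of
variable $T_{\tau_1}$ turns it into a multiple of $\cL_\tau$ with
$\tau=(\tau_2-\tau_1)/(1-\ov\tau_1\tau_2)$. The theorem for $\cL_\tau$ in
$T_{\tau_1}G$ shows that the $\cL$-regularity of $G$ does not depend on
$\tau_2$. We may thus take $\tau_2=0$, which gives $\cL_{\tau_1}$. From now on
$\cL=\cL_\tau$.

\subsection*{From an orthogonal measure to a Schwarz function}
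Identify $G$ with the graph $\{(w,\vp(w))\colon w\in\DD\}$, and let $K$ be the
closure of this graph in $\CC^2$. The coordinates on $K$ are denoted by $w$ and
$z$. The set $\varGamma=K\setminus G$ is a compact subset of
$\TT\times\partial G$. Let $Y$ be the closed subspace of $C(K)$ formed by the
functions which are $\cL$-analytic in $z\in G$.

\begin{lemma}\label{l:meas}
Let $\eta$ be a measure on $K$ orthogonal to $Y$. If the projection of
$\eta|_\varGamma$ to $\TT$ is nonzero, then $G$ has an asymptotic Schwarz
function.
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing the measure.} Take $\theta\in C_0^\infty(\DD)$ equal to
$1$ near the origin, and put $\kappa=\delta_0-\cL(\theta\Phi)\in
C_0^\infty(\DD)$. Each $\cL$-analytic function in $G$ satisfies
$f(z)=\int f(z+sd(z)/2)\kappa(s)\,dm_2(s)$. Hence $\eta$ stays orthogonal to
$Y$ when $\eta|_G$ is replaced by $n\,m_2$, where
$$
n(\xi)=\int_G\frac4{d(z)^2}\,\kappa\Big(\frac{2(\xi-z)}{d(z)}\Big)\,d\eta(z).
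$$
We make this replacement. The function $N_1=(n\circ\vp)|\vp'|^2$ is smooth and
tame. Lemma~\ref{l:fatou}(b) applies to the projection $\eta_1$ of $\eta$ to
$\ov\DD$. Let $W_1$ be its Cauchy transform, so that $\db W_1=N_1$. The measure
$\mu=\eta_1|_\TT=\frac i2W_1\,d\zeta$ is nonzero.

For $a\in\DD$ the function $\vp'(a)/(\vp(a)-z)-1/(a-w)$ belongs to $Y$, whence
\begin{equation}\label{e:transfer}
\frac{\vp'(a)}\pi\int\frac{d\eta}{\vp(a)-z}=W_1(a).
\end{equation}
Put $u(\xi)=\int\Phi(\xi-z)\,d\eta$. This function is smooth in $G$.

\emph{Step 2: the case $\tau=0$.} The function $\Phi(\vp(a)-z)(1-q_a(w)^2)$
belongs to $Y$, so
$$
|u(\vp(a))|\le\frac1\pi\int|q_a(w)|^2\,d|\eta|
=\frac{1-|a|^2}\pi\int p_a(w)\,d|\eta|.
$$
By Lemmas~\ref{l:fatou} and~\ref{l:priv}(b) there is a Privalov set $\Omega$ on
which $|u(\vp(w))|\le C(1-|w|)$ and $|W_1|\ge1/C$. Put $v=\db u$. Then
$(v\circ\vp)\vp'=W_1$ by \eqref{e:transfer}, and $\db v=n$. The function
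$S=\ov z-u/v$ satisfies, at $z=\vp(w)$ with $w\in\Omega$,
$$
|S-\ov z|\le C(1-|w|)|\vp'(w)|,\qquad
|\db S|=\Big|\frac{un}{v^2}\Big|\le C(1-|w|)|N_1(w)|.
$$
This is \eqref{e:S}. In the remaining steps $\tau\ne0$.

\emph{Step 3: the second Cauchy transform.} Let $\vp_\tau$ map $\DD$
conformally onto $TG$, with $\vp_\tau(0)=T\vp(0)$, and put
$H=\vp_\tau^{-1}\circ T\circ\vp$. This is a quasiconformal diffeomorphism of
$\DD$ which preserves orientation. By Koebe's theorem it is bi-Lipschitz in the
hyperbolic metric. Reflection extends it to a quasiconformal homeomorphism of
$\CC$, which is quasisymmetric \cite[Chapter~3]{AIM}:
\begin{equation}\label{e:qs}
|w_0-w_1|\le|w_0-w_2|\ \Longrightarrow\
|H(w_0)-H(w_1)|\le C(\tau)|H(w_0)-H(w_2)|.
\end{equation}
Polynomials in $H(w)$ belong to $Y$. The image $\eta_2$ of $\eta_1$ under $H$
is thus orthogonal to the polynomials, and its density $N_2$ in $\DD$ is smooth
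and tame. Let $W_2$ be its Cauchy transform. Formula \eqref{e:transfer} has an
exact analogue for $TG$, $\vp_\tau$ and $W_2$. Since
$\pi\tau\,d\Phi=dz/z-dTz/Tz$, the function $U=\tau u\circ\vp$ satisfies
\begin{equation}\label{e:dU}
dU=W_1\,dw-(W_2\circ H)\,dH.
\end{equation}

We claim that $U$ has angular limit zero a.e. Let $\xi\in\partial G$ be such
that $|\eta|(\{z=\xi\})=0$; this excludes only countably many points. Since
$\Phi$ is bounded, $u$ is continuous at $\xi$. Choose nonatomic probability
measures $\sigma_j$ on the continuum $\partial G$ with supports shrinking to
$\xi$. The functions $\Phi*\sigma_j$ are continuous on $\CC$, so they belong to
$Y$. They converge boundedly to $\Phi(\xi-z)$ for $z\ne\xi$. Hence $u(\xi)=0$.
Almost every angular limit of $\vp$ is such a point $\xi$, and the claim
follows.

\emph{Step 4: behavior at a typical point.} By Lemma~\ref{l:fatou}(b) both
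$\mu$ and its image $\frac i2W_2\,d\zeta$ under $H$ are absolutely continuous.
The following properties therefore hold for $|\mu|$-almost every $\zeta$, and
so on a set of positive length. Put $\zeta'=H(\zeta)$. The points $\zeta$ and
$\zeta'$ are Lebesgue points of $W_1$ and $W_2$, respectively, and the values
$\ell_1$, $\ell_2$ there are nonzero angular limits. The function $U$ has
angular limit zero at $\zeta$. For every $R$, the function $(1-|w|)N_2^R(w)$
has angular limit zero at $\zeta'$.

Fix such a point. As $H$ preserves the orientation of $\TT$, we have
$\int_\zeta^\xi W_1\,dw=\int_{\zeta'}^{H(\xi)}W_2\,dw$ along the circle. Put
$c=\ell_1/\ell_2$ and $A(w)=\zeta'+c(w-\zeta)$. It follows that
\begin{equation}\label{e:Hdiff}
H(\xi)=A(\xi)+o(|\xi-\zeta|)\quad(\xi\in\TT),\qquad c\zeta/\zeta'>0.
\end{equation}
Let $w\to\zeta$ nontangentially. Put $\xi=w/|w|$, and take $\xi^*\in\TT$ with
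$|\xi^*-\xi|=1-|w|$. By \eqref{e:qs} and \eqref{e:Hdiff},
$$
1-|H(w)|\asymp|H(w)-H(\xi)|\asymp|H(\xi^*)-H(\xi)|=(|c|+o(1))(1-|w|),
$$
with constants depending only on $\tau$. Hence eventually
$$
|\nabla H(w)|\le C(\tau)|c|,\qquad |H(w)-A(w)|\le C(\tau)|c|(1-|w|).
$$
Also $1-|A(w)|=(|c|+o(1))(1-|w|)$. We conclude that $H(w)\to\zeta'$
nontangentially, and that eventually $A(w)\in\Delta(H(w),R-1)$ for some
$R=R(\tau)$. Integration of \eqref{e:dU} over the segment $[\zeta,w]$ gives
\begin{equation}\label{e:Uas}
U(w)=\ell_2\,(A(w)-H(w))+o(1-|w|).
\end{equation}

\emph{Step 5: construction of $S$.} Let $J(s,t)=\int_{[s,t]}W_2(\xi)\,d\xi$,
where the integral is over a straight segment. Differentiation under the
integral sign and integration by parts give
\begin{equation}\label{e:dJ}
|dJ-W_2(t)\,dt+W_2(s)\,ds|\le2|t-s|\sup_{[s,t]}|N_2|\,(|ds|+|dt|).
\end{equation}
Put $\eps(w)=(1-|H(w)|)N_2^R(H(w))$. As $w\to\zeta$ nontangentially,
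$\eps(w)\to0$. The function $t\mapsto J(H(w),t)-\ell_2(t-H(w))$ vanishes at
$H(w)$, and by \eqref{e:dJ} its gradient is uniformly $o(1)$ on
$\Delta(H(w),R)$. By \eqref{e:Uas} and the contraction principle, the equation
\begin{equation}\label{e:impl}
J(H(w),t)=U(w)
\end{equation}
eventually has exactly one solution $t=\widetilde H(w)$ in $\Delta(H(w),R)$.

Restrict $\zeta$ to a set of positive length on which
$|\ell_1|^{\pm1}$ and $|\ell_2|^{\pm1}$ are bounded. Lemma~\ref{l:priv}(b)
gives a Privalov set $\Omega$ such that, for $w\in\Omega$, this unique solution
exists and
$$
1-|H(w)|\asymp1-|w|,\qquad |W_1(w)|\le C,\qquad
|W_2|\ge1/C\ \text{ on }\Delta(H(w),R),
$$
while $\eps(w)$ is as small as we please. By the implicit function theorem
$\widetilde H\in C^1(\Omega)$. Differentiating \eqref{e:impl} and using
\eqref{e:dU} and \eqref{e:dJ}, we get
$$
|W_2(\widetilde H)\,d\widetilde H-W_1\,dw|
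\le C\eps(w)(|dH|+|d\widetilde H|).
$$
Therefore $|\nabla\widetilde H|\le C$ and $|\db\widetilde H|\le C\eps(w)$.
Define
$$
S(\vp(w))=\tau^{-1}\big(\vp(w)-\vp_\tau(\widetilde H(w))\big),\qquad
w\in\Omega.
$$
At $z=\vp(w)$ we have
$\tau(S(z)-\ov z)=\vp_\tau(H(w))-\vp_\tau(\widetilde H(w))=O(d(z))$. Koebe's
theorem gives $|\vp_\tau'(\widetilde H)|\asymp|\vp'|$ on $\Omega$, so
$$
|(\db S)(\vp(w))|\le C\eps(w)\le C(1-|w|)N_2^R(H(w)).
$$
The Jacobian of $H$ is comparable to $1$ on $\Omega$, and $N_2^R\in L^1(\DD)$.
Thus \eqref{e:S} holds.
\end{proof}

\begin{remark}\label{r:step2}
If $\tau=0$ and $\eta|_G=0$, the proof uses only the orthogonality of $\eta$ to
the functions $f_0+\ov zf_1$, where $f_0,f_1\in C(K)$ are holomorphic in $G$.
\end{remark}

\subsection*{Domains without an asymptotic Schwarz function are regular}
Let $G$ be such a domain, and let $\eta\perp Y$. We use Vitushkin's
localization operator \cite{V}, adapted to $\cL$. For $g\in C_0^\infty(\CC)$
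and $f\in Y$ we have in $G$
$$
\cL(gf)=\partial_\tau(f\db g)+\db(f\partial_\tau g)-f\cL g.
$$
Hence the function
$$
gf-\partial_\tau\Phi*(1_Gf\db g)-\db\Phi*(1_Gf\partial_\tau g)
+\Phi*(1_Gf\cL g)
$$
is $\cL$-analytic in $G$. The three convolutions are continuous functions of
$z$, so it belongs to $Y$. Integrate it against $\eta$ and apply Fubini's
theorem. We find $k\in L^1(G)$, independent of $f$, such that
$g(z)\eta+k\,m_2\perp Y$. By Lemma~\ref{l:meas},
$$
\int_\varGamma g(z)g_1(w)\,d\eta=0\qquad\text{for all }g_1\in C(\TT).
$$
Since $g$ is arbitrary, the Stone--Weierstrass theorem gives
$\eta|_\varGamma=0$.

Now let $\mu$ be any measure on $\varGamma$. By the Hahn--Banach theorem there
is a measure $\mu'$ on $K$ with $\mu'-\mu\perp Y$ and
$\|\mu'\|=\|\mu\|_{Y^*}$. By the above $\mu'|_\varGamma=\mu$, so
$\|\mu\|\le\|\mu\|_{Y^*}$. The adjoint of the restriction operator
$Y\to C(\varGamma)$ is thus bounded below, and the operator is onto. Given
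$\psi\in C(\partial G)$, take $f\in Y$ equal to $\psi(z)$ on $\varGamma$. By
compactness of $K$ we have $f(z)\to\psi(\xi)$ as $G\ni z\to\xi\in\partial G$.
So $G$ is $\cL$-regular.

\subsection*{Domains with an asymptotic Schwarz function are not regular}
Fix radial functions $\theta_n\in C_0^\infty(\DD)$ which equal $1$ for
$1-|w|\ge2/n$, vanish for $1-|w|\le1/n$, and satisfy
$|\nabla^j\theta_n|\le C_jn^j$.

\emph{Step 1: smoothing $S$.} Let $S_0$ satisfy \eqref{e:S} on $\Omega_0$. Put
$\delta(\vp(w))=(1-|w|^2)|\vp'(w)|/8$. Then $d/8\le\delta\le d/2$ and
$|\nabla^j\delta|\le C_jd^{1-j}$. Take a radial $\kappa\in C_0^\infty(\DD)$
with integral $1$, and put
$$
S(z)=\int S_0(z+\delta(z)s)\,\kappa(s)\,dm_2(s).
$$
By Lemma~\ref{l:priv} there is a Privalov set $\Omega_1$ such that
$D(z,d(z)/2)\subset\vp(\Omega_0)$ for $z\in\vp(\Omega_1)$. The averaging
reproduces $\ov z$. Hence $S$ is smooth on $\vp(\Omega_1)$ and
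\begin{equation}\label{e:Sder}
|\nabla^j(S-\ov z)|\le C_jd^{1-j},\qquad j\ge0.
\end{equation}
The expression $s\,\partial S_0(z+\delta s)-\ov s\,\db S_0(z+\delta s)$ is a
multiple of an angular derivative in $s$, so its integral against $\kappa$
vanishes. Consequently
$$
\db S(z)=\int(\db S_0)(z+\delta(z)s)\,\big(1+2\ov s\,\db\delta(z)\big)
\kappa(s)\,dm_2(s),
$$
and $|\db S|+d\,|\nabla\db S|\le Cd^{-2}\int_{D(z,d/2)}|\db S_0|\,dm_2$. Put
$\gamma=(|\db S|+d\,|\nabla\db S|)\circ\vp$ on $\Omega_1$, and $\gamma=0$
elsewhere. By \eqref{e:S}, the function $\gamma(w)/(1-|w|)$ is tame.

Take a Privalov set $\Omega_2$ with $\Omega_2^*\subset\Omega_1$. Put
$\sigma=\chi_{\Omega_2}\cdot(\partial S)\circ\vp$ on $\Omega_1$, and $\sigma=0$
on the rest of the plane. This function is bounded, and $\db\sigma$ is smooth
and tame in $\DD$. The functions $\db(\theta_n\sigma)$ are bounded in $L^1$, so
the distribution $\db\sigma$ is a measure on $\ov\DD$. It is orthogonal to the
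polynomials, and its Cauchy transform is $\sigma$. By Lemma~\ref{l:fatou} there
is a set $E_0$ of positive length with the following property: at each
$\zeta\in E_0$ the set $\Omega_1$ is an angular neighborhood,
$(\partial S)\circ\vp$ has an angular limit, and $\gamma$ has angular limit
zero.

\emph{Step 2: blow-up.} Let $a_n\to\zeta\in E_0$ nontangentially. Put
$z_n=\vp(a_n)$, $d_n=d(z_n)$ and
$$
\vp_n(s)=\frac1{d_n}\Big(\vp\Big(\frac{s+a_n}{1+\ov a_ns}\Big)-z_n\Big),\qquad
S_n(z)=\frac{S(z_n+d_nz)-\ov z_n}{d_n}.
$$
Along a subsequence $\vp_n$ converges locally uniformly to a conformal mapping
$\vp_\infty$ of $\DD$ onto a domain $G_\infty$. By \eqref{e:Sder} we may assume
that $S_n\to S_\infty$, with all derivatives, locally uniformly in $G_\infty$.
By Step~1, $S_\infty(z)=\sigma_0z+\sigma_1$ with constants $\sigma_0,\sigma_1$.
By \eqref{e:Sder} and Koebe's theorem,
$|S_\infty(z)-\ov z|\le C\dist(z,\partial G_\infty)$ in $G_\infty$. So
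$\sigma_0z+\sigma_1-\ov z$ vanishes on $\partial G_\infty$, which has more than
one point. It follows that $|\sigma_0|=1$ and that the zero set of this
function is a line $\ell\supset\partial G_\infty$. Each open half-plane bounded
by $\ell$ either lies in $G_\infty$ or misses it.

\emph{Step 3: an auxiliary mapping for $\tau\ne0$.} Put
$\Lambda(z)=z-\tau S(z)$ and $\Lambda_\infty(z)=z-\tau S_\infty(z)$. The real
affine mapping $M_\infty=\Lambda_\infty^{-1}\circ T$ preserves orientation and
has the same distortion as $T$. Its set of fixed points is $\ell$. It therefore
preserves each of the two half-planes, and moves their points by a hyperbolic
distance bounded in terms of $\tau$. Hence it maps $G_\infty$ into itself and
moves points by at most $R-1$ in the hyperbolic metric of $G_\infty$, for some
$R=R(\tau)$.

Let $V$ be the set of all $w$ such that $\Delta(w,R)\subset\Omega_1$ and such
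that, on $\vp(\Delta(w,R))$, the mapping $\Lambda$ is injective, satisfies
$|\partial\Lambda|-|\db\Lambda|\ge(1-|\tau|)/2$, and takes the value $T\vp(w)$.
The mappings $z-\tau S_n(z)$ converge locally in $C^1$ to $\Lambda_\infty$. So
every sequence $a_n$ as in Step~2 has a subsequence in $V$. This means that $V$
is an angular neighborhood of each point of $E_0$.

Choose a Privalov set $\Omega$ with base $E\subset E_0$ and with
$\Omega^*\subset V$. For $z=\vp(w)$, $w\in\Omega^*$, define
$M(z)\in\vp(\Delta(w,R))$ by $\Lambda(M(z))=Tz$. By the inverse function
theorem and \eqref{e:Sder}, $M$ is smooth, $|\nabla M|\le C$ and
$|\nabla^2M|\le C/d$. Applying $\partial_\tau$ to the defining equation gives
\begin{equation}\label{e:M}
\partial_\tau M=\tau\,\frac{(\db S)\circ M}{(\partial\Lambda)\circ M}\,
\partial_\tau\ov M.
\end{equation}
For $\tau=0$ we just choose $\Omega$ with base $E\subset E_0$ and with
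$\Omega^*\subset\Omega_1$.

\emph{Step 4: test functions.} For $a\in\DD$ put $F_a=q_a\circ\vp^{-1}$. On
$\vp(\Omega^*)$ define
$$
u_a=(\ov z-S)F_a'\quad(\tau=0),\qquad u_a=F_a-F_a\circ M\quad(\tau\ne0).
$$
In the first case $\cL u_a=-\db(F_a'\db S)$, and in the second
$\cL u_a=-\db\big((F_a'\circ M)\,\partial_\tau M\big)$. Cauchy's estimates give
$d^j|F_a^{(j)}|\le C_j(1-|w|)p_a(w)$ for $j\ge1$, where $z=\vp(w)$. By
\eqref{e:Sder} and \eqref{e:M} we get, with $C$ independent of $a$,
\begin{equation}\label{e:ua}
\sum_{j=0}^2d^j|\nabla^ju_a|\le C(1-|w|)p_a(w),\qquad
d^2|\cL u_a|\le C(1-|w|)p_a(w)\gamma^R(w).
\end{equation}
(For $\tau=0$ take $R=1$.) Let $v_a=(\chi_\Omega\circ\vp^{-1})u_a$ on
$\vp(\Omega^*)$, and $v_a=0$ on the rest of the plane. This function is
bounded, and it is smooth in $G$. Since
$d^{-2}dm_2(z)\asymp(1-|w|)^{-2}dm_2(w)$,
$$
\int_G|\cL v_a|\,dm_2\le C\int_\DD p_a(w)\,
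\frac{\gamma^R(w)+1_{\Omega^*\setminus\Omega}(w)}{1-|w|}\,dm_2(w).
$$
The fraction is integrable. By Lemma~\ref{l:fatou}(a) there is a density point
$\zeta$ of $E$ such that
\begin{equation}\label{e:small}
\int_G|\cL v_{r\zeta}|\,dm_2\to0\qquad\text{as }r\to1.
\end{equation}
On the other hand, apply Step~2 to a sequence $a_n=r_n\zeta$. We have
$q_a\big(\frac{s+a}{1+\ov as}\big)=1+\ov as$. So $F_{a_n}(z_n+d_nz)$ converges
to the univalent function $F=1+\ov\zeta\vp_\infty^{-1}$. Hence
$v_{a_n}(z_n+d_nz)$ converges pointwise in $G_\infty$ to $(\ov z-S_\infty)F'$
if $\tau=0$, and to $F-F\circ M_\infty$ if $\tau\ne0$. The limit has no zeros
off $\ell$. Thus
\begin{equation}\label{e:large}
\limsup_{r\to1}\,\sup_G|v_{r\zeta}|>0.
\end{equation}

\emph{Step 5: conclusion.} Fix $a$. The functions
$(\theta_n\circ\vp^{-1})v_a$ belong to $C_0^\infty(G)$ and converge boundedly
to $v_a$. By \eqref{e:ua}, the $L^1$ norms of their images under $\cL$ are at
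most
$$
C\int_G|\cL v_a|\,dm_2+C\int_{1/n<1-|w|<2/n}\frac{p_a(w)}{1-|w|}\,dm_2(w),
$$
which is bounded in $n$. Hence the distribution $\eta_a=\cL v_a$ on $\CC$ is a
measure on $\ov G$, and it is the weak-star limit of these images. In
particular it is orthogonal to all functions continuous on $\ov G$ and
$\cL$-analytic in $G$. Moreover $v_a=\Phi*\eta_a$ a.e., so
$\sup_G|v_a|\le C\|\eta_a\|$.

Suppose that $G$ is regular. By the open mapping theorem each
$\psi\in C(\partial G)$ has a continuous $\cL$-analytic extension bounded by
$C\sup|\psi|$. This gives $\|\eta_a|_{\partial G}\|\le C\|\eta_a|_G\|$, and
therefore $\sup_G|v_a|\le C\int_G|\cL v_a|\,dm_2$ with $C$ independent of $a$.
This contradicts \eqref{e:small} and \eqref{e:large}. Theorem~\ref{t:main} is
proved.\qed

\section{Radial variation and the proof of Theorem~\ref{t:var}}\label{s:var}

We first pass from radii to Privalov sets.

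\begin{lemma}\label{l:remez}
Let $f$ be holomorphic in $\DD$, with $|f(w)|\le C/(1-|w|)$. If
$\int_0^1|f(r\zeta)|\,dr<\infty$ on a set of positive length, then $f$ is
integrable over some Privalov set.
\end{lemma}

\begin{proof}
For every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{e:remez}
|g(0)|\le\eps\int_\DD|g|\,dm_2+C_\eps\int_B|g|\,dm_2
\end{equation}
whenever $g$ is holomorphic in $\DD$, $B\subset\DD$ and $m_2(B)\ge\pi/2$.
Otherwise there would be $g_n$ and $B_n$ with $g_n(0)=1$,
$\int_\DD|g_n|\le1/\eps$ and $\int_{B_n}|g_n|\to0$. A subsequence would
converge locally uniformly to a nonzero holomorphic function. Along it $|g_n|$
would be bounded below outside a fixed set of area less than $\pi/4$, a
contradiction.

Choose a closed set $E_0$ of positive length on which the radial integrals are
bounded. Let $B$ be the union of the radii ending on $E_0$, so that
$\int_B|f|<\infty$. Put $D_w=D(w,(1-|w|)/4)$. The points $w$ for which $B$
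covers at least half of $D_w$ form an angular neighborhood of each density
point of $E_0$. So they include a Privalov set $\Omega$.

Let $\Omega_t=\Omega\cap\{1-|w|>t\}$ and
$\Omega_t'=\bigcup_{w\in\Omega_t}D_w$. Apply \eqref{e:remez} in each $D_w$ and
integrate over $w\in\Omega_t$. This gives
$$
\int_{\Omega_t}|f|\,dm_2\le C\eps\int_{\Omega_t'}|f|\,dm_2
+CC_\eps\int_B|f|\,dm_2
$$
with an absolute constant $C$. The set $\Omega_t'\setminus\Omega_t$ lies in
$(\Omega^*\setminus\Omega)\cup\{3t/4<1-|w|\le t\}$. By Lemma~\ref{l:priv}(c)
the integral of $|f|$ over it is bounded independently of $t$. Take
$C\eps=1/2$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:var}]
1. Suppose that \eqref{e:var} fails. By \eqref{e:LV}, Lemma~\ref{l:remez}
applies to $f=\vp''/\vp'$. On the resulting Privalov set put
$$
S(\vp(w))=\ov{\vp(w)}+\ov{\vp'(w)}\,(1/w-\ov w).
$$
Then $|S(z)-\ov z|\le Cd(z)$ and $|(\db S)(\vp(w))|=|f(w)|(1-|w|^2)/|w|$. So
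$S$ is an asymptotic Schwarz function, and $G$ is not regular.

2. Suppose that $G$ is not regular, and let $S$ satisfy \eqref{e:S} on
$\Omega_0$. We recover $\vp''$ from $\db S$, in the manner of Dyn'kin's
pseudoanalytic extension \cite{D}. Choose a Privalov set $\Omega=\Omega(E,2,h)$
such that $\Omega^*\subset\Omega_0$ and $\vp'$ is bounded on $\Omega^*$. Put
$\chi=\chi_\Omega$, $s=S\circ\vp$ and $g=\chi(s-\ov\vp)$. Then
$|g|\le C(1-|w|)$ and
$$
\db g=e-\chi\ov{\vp'},\qquad e=\chi\,\db s+(s-\ov\vp)\,\db\chi.
$$
By \eqref{e:S} and Lemma~\ref{l:priv}(c),
\begin{equation}\label{e:e}
\int_\DD\Big(\frac{|e|}{1-|w|}+|\nabla\chi|\Big)\,dm_2<\infty.
\end{equation}
Green's formula gives $\int_\DD(1-\ov aw)^{-2}\,\db g\,dm_2=0$ for $a\in\DD$,
that is,
$$
\int_\DD\frac{\chi\vp'}{(1-a\ov w)^2}\,dm_2=
\int_\DD\frac{\ov e}{(1-a\ov w)^2}\,dm_2.
$$
Let $a\in\Omega$. Apply the Cauchy--Green formula at the point $a$ to the
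function $\chi\vp'(1-|w|^2)/(1-a\ov w)$, which vanishes on $\TT$. Together with
the last identity this gives
$$
\pi\vp'(a)=\int_\DD\frac{\ov e}{(1-a\ov w)^2}\,dm_2+
\int_\DD\frac{(1-|w|^2)\,\vp'\,\db\chi}{(a-w)(1-a\ov w)}\,dm_2.
$$
Now let $a=r\zeta$ with $\zeta\in E$ and $1-r<h/2$. Then
$D(a,(1-r)/4)\subset\Omega$, so $|a-w|\asymp|1-a\ov w|$ on the support of
$\nabla\chi$. Differentiating in $a$, we obtain
$$
|\vp''(a)|\le C\int_\DD\frac{|e|+(1-|w|)|\nabla\chi|}{|1-a\ov w|^3}\,dm_2(w).
$$
Integrate over all such $a$, using \eqref{e:e} and the estimate
$\int_\DD|1-a\ov w|^{-3}\,dm_2(a)\le C/(1-|w|)$. We find that
$\int_0^1|\vp''(r\zeta)|\,dr<\infty$ for almost every $\zeta\in E$. So
\eqref{e:var} fails.
\end{proof}

\section{Smooth domains and the proof of Theorem~\ref{t:omega}}\label{s:omega}

Put $q=2^{14}$ and $t_m=q^{-2^m}$, so that $t_m=t_{m-1}^2$. Since $\omega$ is
monotone, \eqref{e:omega} is equivalent to
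\begin{equation}\label{e:sum}
\sum_{m\ge1}2^{m/2}\omega(t_m)=\infty.
\end{equation}

\subsection*{The convergent case}
Let $G$ be of class $C^{1,\omega}$, and write $b=\log\vp'=\sum b_nw^n$. By
Lindel\"of's theorem \cite[Theorem~3.2]{P}, $\operatorname{Im}b$ is continuous
on $\ov\DD$, and $\operatorname{Im}b(e^{i\vartheta})+\vartheta+\pi/2$ is the
tangent angle at $\vp(e^{i\vartheta})$. By Zygmund's theorem on conjugates of
continuous functions, $\vp'$ belongs to the Hardy space $H^2$. Thus $\vp$ maps
an arc of length $t$ to an arc of length at most $C\sqrt t$. The modulus of
continuity of $\operatorname{Im}b$ on $\TT$ is therefore $O(\omega(\sqrt t))$.
Parseval's identity, averaged over the shifts of size at most $t$, gives
$$
\int_{1-|w|<t}|b'|^2(1-|w|)\,dm_2\le C\sum_{n\ge1}|b_n|^2\min(1,n^2t^2)
\le C\omega(\sqrt t)^2.
$$
By the Cauchy--Schwarz inequality,
$$
\int_{t_{m+1}<1-|w|<t_m}|b'|\,dm_2\le C2^{m/2}\omega(t_{m-1}).
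$$
If \eqref{e:sum} fails, then $b'\in L^1(\DD)$. On almost every radius $b$, and
hence $\vp'=e^b$, has finite variation. By Theorem~\ref{t:var}, $G$ is not
regular.

\subsection*{The divergent case}
Assume \eqref{e:sum}. We shall find a function $g$, holomorphic in $\DD$, which
has modulus of continuity $O(\omega)$ on $\ov\DD$ and infinite variation on
almost every radius. This suffices. Indeed, let $\vp'=1+g/(2\sup|g|)$. Then
$\vp$ is injective on $\ov\DD$, and $\vp(\DD)$ is a Jordan domain of class
$C^{1,\omega}$ satisfying \eqref{e:var}. Bounded holomorphic functions with
infinite variation on almost every radius go back to Rudin \cite{R}. To get the
exact modulus of continuity we use the Rudin--Shapiro type recursion of
Fournier \cite{F}.

Fix $m\ge1$. Start at $k=2^{m-1}$ with $P_k=0$ and $Q_k=1$. For
$2^{m-1}<k\le2^m$ put
$$
g_k=w^{q^k}Q_{k-1},\qquad P_k=P_{k-1}+2^{-m/2}g_k,\qquad
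Q_k=Q_{k-1}-2^{-m/2}w^{-q^k}P_{k-1}.
$$
The recursion starts afresh for each $m$, so it defines $g_k$ for all $k\ge2$.
On $\TT$ each step multiplies $|P|^2+|Q|^2$ by $1+2^{-m}$. Hence
$|P_k|,|Q_k|\le2$ there. By induction, the spectrum of $P_k$ lies in $[1,q^k]$,
and that of $Q_k-1$ lies in $[-q^k,-q^{2^{m-1}}]$. So $g_k$ is a polynomial
with spectrum in $[q^k/2,q^k]$, and $|g_k|\le2$ on $\ov\DD$. The functions
$w^{-q^k}g_k$ tend to $1$ weakly in $L^2(\TT)$, whence
\begin{equation}\label{e:weak}
\liminf_{k\to\infty}\int_E|g_k|\,|d\zeta|\ge|E|
\qquad\text{for every measurable }E\subset\TT.
\end{equation}
Let $P^{(m)}$ be the last polynomial $P_{2^m}$ of the $m$th recursion. Its
degree is at most $1/t_m$.

Put $\delta_m=\omega(t_m)-\omega(t_{m+1})$ if this difference is at least
$2^{-m}$, and $\delta_m=0$ otherwise. Since
$\omega(t_m)\le\sum_{j\ge m}(\delta_j+2^{-j})$, condition \eqref{e:sum} gives
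$\sum2^{m/2}\delta_m=\infty$. Define
$$
g=\sum_{m\ge1}\delta_mP^{(m)}=\sum_{k\ge2}\eps_kg_k,\qquad
\eps_k=2^{-m/2}\delta_m\quad\text{for }2^{m-1}<k\le2^m.
$$
The first series converges uniformly on $\ov\DD$, and the second converges in
$\DD$. The numbers $\eps_k$ are bounded, and $\sum\eps_k=\infty$.

Let $w,w'\in\ov\DD$ and $t=|w-w'|$. By Bernstein's inequality,
$$
|g(w)-g(w')|\le4\sum_m\delta_m\min(1,t/t_m).
$$
In the last sum the terms with $t_m<t$ add up to at most $\omega(t)$. Let $m$
be the largest index, if any, with $t_m\ge t$ and $\delta_m\ne0$. Since
$t_{m-1}\le2^{-m}\le\delta_m$, the other terms add up to at most
$$
\frac{t\delta_m}{t_m}+\frac{Ct}{t_{m-1}}=\frac t{t_m}(\delta_m+Ct_{m-1})
\le\frac{Ct\,\omega(t_m)}{t_m}\le C\omega(t),
$$
by concavity. So $g$ has the required modulus of continuity.

Put $r_k=1-q^{-k-1/2}$, and let $\zeta\in\TT$. For $j\le k$ Bernstein's
inequality gives $|g_j(r_k\zeta)-g_j(\zeta)|\le2q^{j-k-1/2}$. For $j>k$ we have
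$|g_j(r_k\zeta)|\le2r_k^{q^j/2}\le4q^{k+1/2-j}$. Hence
$$
\Big|g(r_k\zeta)-\sum_{j\le k}\eps_jg_j(\zeta)\Big|\le
e_k:=4\sum_j\eps_jq^{-|j-k-1/2|},
$$
and so
$$
|g(r_k\zeta)-g(r_{k-1}\zeta)|\ge\eps_k|g_k(\zeta)|-e_k-e_{k-1}.
$$
Here $\sum_{k\le n}e_k\le16q^{-1/2}\sum_{k\le n}\eps_k+O(1)$, and
$16q^{-1/2}=1/8$. Suppose that the radial variation of $g$ is bounded on a set
$E$ with $|E|>0$. Sum the last display over $2\le k\le n$, integrate over $E$,
and use \eqref{e:weak}. We get
$(\frac12-\frac14)|E|\sum_{k\le n}\eps_k=O(1)$, which is false. Hence the
radial variation is infinite a.e. Theorem~\ref{t:omega} is proved.\qed

\section{An example: proof of Theorem~\ref{t:ex}}\label{s:ex}

The example will be a Nevanlinna domain in the sense of \cite{CPF}. As in the
known constructions of such domains (see \cite{BBF} and the references there),
its Riemann mapping is obtained by adding simple poles close to $\TT$.

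For a function $\vp$ holomorphic near $\ov\DD$, let
$[\vp](w_1,w_2)=(\vp(w_1)-\vp(w_2))/(w_1-w_2)$, with the value $\vp'$ on the
diagonal. Let $\mathcal R$ be the class of finite sums
$\vp(w)=w+\sum c_j/(a_j-w)$ with $|a_j|>1$ such that $[\vp]$ has no zeros on
$\ov\DD\times\ov\DD$.

\begin{lemma}\label{l:poles}
For each $\delta\in(0,1/2]$ there is an integer $D=D(\delta)\ge10$ with the
following property. Given $\vp\in\mathcal R$ and a positive integer $\nu$, put
$r=1/(D\nu)$, $\zeta_j=e^{2\pi ij/\nu}$, $a_j=(1+\delta r)\zeta_j$ and
$$
\widetilde\vp=\vp+r\sum_{j=1}^\nu\zeta_j\vp'(\zeta_j)x_j,\qquad
x_j(w)=\frac{r\zeta_j}{a_j-w}.
$$
Then $\widetilde\vp\to\vp$ uniformly on $\ov\DD$ as $\nu\to\infty$. For all
large $\nu$ we have $\widetilde\vp\in\mathcal R$ and
\begin{equation}\label{e:jump}
|\widetilde\vp'(a_j-r\zeta_j)|>\tfrac32\,|\widetilde\vp'(a_j-2r\zeta_j)|,
\qquad j=1,\dots,\nu.
\end{equation}
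\end{lemma}

\begin{proof}
On $\ov\DD$ we have $\operatorname{Re}(1/x_j)\ge\delta$. So $x_j$ takes values
in the closed disk with diameter $[0,1/\delta]$. The product of two points of
this disk is never $-1$. Hence $|1+x_j(w_1)x_j(w_2)|\ge2c$ with
$c=c(\delta)>0$. If $\zeta_i$ is the node nearest to $w$, then
$|a_j-w|\ge|\zeta_j-w|\ge|\zeta_j-\zeta_i|/2$, and so
$$
\sum_{j\ne i}|x_j(w)|^2\le CD^{-2}.
$$
Put $\Sigma=\sum_jx_j(w_1)x_j(w_2)$. By the Cauchy--Schwarz inequality $\Sigma$
differs from one of its terms by at most $C/(D\delta)$. Thus $|1+\Sigma|\ge c$
if $D$ is large.

Let $\nu\to\infty$. Then $r\sum_j|x_j|\le Cr\sqrt\nu/\delta\to0$ uniformly,
which proves the first assertion. Further,
$$
[\widetilde\vp]=[\vp]+\sum_j\vp'(\zeta_j)x_j(w_1)x_j(w_2).
$$
We have $|\vp'(\zeta_j)-[\vp](w_1,w_2)|\le C_\vp(|\zeta_j-w_1|+|\zeta_j-w_2|)$
and $|\zeta_j-w|\,|x_j(w)|\le r$. It follows that
$[\widetilde\vp]=[\vp](1+\Sigma)+o(1)$ uniformly on $\ov\DD\times\ov\DD$. So
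$\widetilde\vp\in\mathcal R$ for large $\nu$. Finally, at
$w_1=w_2=a_j-sr\zeta_j$, $s=1,2$, we have $1+\Sigma=1+s^{-2}+O(D^{-2})$. Since
$2>\frac32\cdot\frac54$, this gives \eqref{e:jump} if $D$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Let the sequence $\delta_n$ list each number $2^{-i}$, $i\ge1$, exactly
$D(2^{-i})$ times, and put $D_n=D(\delta_n)$. Then
$$
\sum_n1/D_n=\infty,\qquad\sum_n\delta_n/D_n<\infty.
$$
Start with $\vp_0(w)=w$. Obtain $\vp_n$ from $\vp_{n-1}$ by
Lemma~\ref{l:poles}, with $\delta=\delta_n$ and $\nu=\nu_n$. Let $A_n$ be the
union of the arcs of length $2\pi/(D_n\nu_n)$ centered at the nodes of this
step.

We let $\nu_n$ grow so fast that two requirements are met. First, $\vp_n$
converges uniformly on $\ov\DD$ to a function $\vp$, and $\sup|\vp-\vp_n|$ is
so small that $\vp$ satisfies the inequalities \eqref{e:jump} of step $n$ and
$\vp(w_1)\ne\vp(w_2)$ for $|w_1-w_2|\ge1/n$. Second, for each $k<n$ the set
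$A_n$ covers at least the fraction $1/(2D_n)$ of
$\TT\setminus(A_k\cup\dots\cup A_{n-1})$. The latter is possible because $A_n$
becomes equidistributed, with density $1/D_n$, as $\nu_n\to\infty$.

By the first requirement, $G=\vp(\DD)$ is a Jordan domain. By the second,
almost every $\zeta$ lies in infinitely many sets $A_n$. At such a point
\eqref{e:jump} prevents $\vp'$ from having a finite nonzero angular limit. So
\eqref{e:var} follows from \eqref{e:LV}.

The poles $a_j$ of all steps satisfy
$\sum(|a_j|-1)=\sum_n\delta_n/D_n<\infty$. Let $B$ be the Blaschke product with
zeros at $0$ and at all the points $1/\ov a_j$. On $\TT$ we have
$B\ov\vp_n\in H^\infty$ for every $n$, and hence $B\ov\vp\in H^\infty$. The
nonzero measure $B(\zeta)\,d\zeta$ is thus orthogonal to $f_0+\ov\vp f_1$ for
all $f_0,f_1$ in the disk algebra. By Lemma~\ref{l:meas} and
Remark~\ref{r:step2}, $G$ has an asymptotic Schwarz function. By
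Theorem~\ref{t:main} it is not $\cL$-regular for any $\cL\in\NSE$.
\end{proof}

\end{document}
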